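\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}_\Lambda}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\begin{center}{\Large\textbf{Completeness, degeneracies and determinant representations for XYZ Gaudin magnets of arbitrary spins in arbitrary magnetic fields}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We give a complete solution of the fully anisotropic (XYZ) Gaudin magnets in an external field, for any number of spins of any lengths. The spectrum is shown to coincide, at every field, with the solution set of one polynomial equation per spin. In a product basis which does not depend on the field, every component of every eigenstate is a single determinant built from the eigenvalues. Norms, scalar products and local form factors are also expressed through determinants, and the inhomogeneous Bethe ansatz is proved to be complete for generic fields.

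We also locate all degeneracies of the conserved charges. If $D$ is twice the sum of the spin lengths, they occur at exactly $D^2$ values of the field, which form a planar lattice. They are all twofold, and we count them at each lattice point.}

\tableofcontents

\section{Introduction}

A Gaudin magnet in a generic magnetic field does not conserve the magnetisation along a fixed axis, so that a fully polarised state is not a proper vacuum for the algebraic Bethe ansatz. Faribault and Tschirhart \cite{FT} showed that, for $N$ isotropically coupled spins-1/2, this state can nevertheless serve as a reference for every orientation of the field. They obtained eigenstates with $N$ Bethe roots, quadratic equations for the eigenvalues, and determinants for the projections of the eigenstates on a fixed product basis.

Part of this picture has since been carried over to the fully anisotropic models which Skrypnyk built from non-skew-symmetric $r$-matrices \cite{Sk07}. For spins-1/2, Claeys, Dimo, De Baerdemacker and Faribault \cite{CDDF} gave quadratic equations obeyed by the eigenvalues (see also \cite{DF}), and left open the existence of determinant representations for the overlaps. Faribault and Dimo \cite{FD} wrote the spectral projectors of these models as determinants whose entries are $2^N\times2^N$ operators, a construction which presupposes a non-degenerate spectrum. Skrypnyk \cite{Sk22,SkLMG,Sk23} then developed a modified algebraic Bethe ansatz for the XYZ models, including higher spins. As far as we know, its completeness has not been proved, the degeneracies are known only for a single spin \cite{KG,GT}, and the question of \cite{CDDF} has remained open.

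This work settles these three points for arbitrary spins, within one construction which also contains the XXX and XXZ magnets. No genericity assumption is made on the inhomogeneities. In the isotropic case we moreover obtain the overlaps between eigenstates belonging to differently oriented fields, which the formulas of \cite{FT} do not cover.

Section 2 defines the models, and section 3 rewrites them in a field-independent basis. The main result is stated at the start of section 4, where the spectrum and the eigenstates are then derived. Section 5 deals with the Bethe roots and their completeness. In section 6 the comparison of four equivalent bases gives the degeneracies, and section 7 uses two of them to compute scalar products.

\section{The XYZ Gaudin magnets in an external field}

We consider $N$ spins of lengths $s_j\geq1/2$ and write
\begin{equation}
n_j=2s_j,\qquad D=\sum_{j=1}^N n_j,\qquad \dim\HH=\prod_{j=1}^N(n_j+1),
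\end{equation}
where $\HH$ is the Hilbert space. Let $\epsilon_1,\dots,\epsilon_N$ be distinct real numbers, and let $\ell_x,\ell_y,\ell_z$ be real polynomials of degree at most one which are positive at every $\epsilon_j$. With $a_\alpha=\sqrt{\ell_\alpha}$ and $\bar a_\alpha=a_xa_ya_z/a_\alpha$, the conserved charges are \cite{Sk07,CDDF}
\begin{equation}
R_i=\sum_{\alpha=x,y,z}\Big[\frac{B_\alpha}{a_\alpha(\epsilon_i)}S^\alpha_i+a'_\alpha(\epsilon_i)\bar a_\alpha(\epsilon_i)(S_i^\alpha)^2+\sum_{j\ne i}\frac{a_\alpha(\epsilon_i)\bar a_\alpha(\epsilon_j)}{\epsilon_i-\epsilon_j}S^\alpha_iS^\alpha_j\Big].
\label{general}
\end{equation}
The middle term is a constant for a spin-1/2. Unless stated otherwise the field $\vec B$ is real, so that the $R_i$ are hermitian. By an eigenstate we mean a common eigenvector of all the $R_i$, and by a degeneracy a common eigenspace of dimension larger than one.

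These charges can be brought to a normal form. One of the three functions $\ell_\alpha(u)/\ell_\alpha(\epsilon_1)$ is a convex combination of the other two. A permutation of the axes is a global rotation, up to signs which are absorbed in $\vec B$, so we may assume that $\ell_y=p^2\ell_x+q^2\ell_z$ with $p,q$ real. In the variable $\tilde u=(u-\epsilon_1)/(\ell_y(\epsilon_1)\ell_y(u))$, the functions $\tilde\ell_\alpha=\ell_\alpha/\ell_y$ have degree at most one, and
\[
\tilde\epsilon_i-\tilde\epsilon_j=\frac{\epsilon_i-\epsilon_j}{\ell_y(\epsilon_i)\ell_y(\epsilon_j)}.
\]
Substitution in (\ref{general}) gives $\tilde R_i=a_y(\epsilon_i)R_i$, up to a multiple of the constant $\vec S_i^{\,2}$. Nothing is therefore lost by taking $\ell_y=1$, $\ell_x=f^2$ and $\ell_z=g^2$, with
\begin{equation}
p^2f^2+q^2g^2=1,\qquad (f^2)'=-2\gamma q^2,\qquad (g^2)'=2\gamma p^2
\label{fg}
\end{equation}
for some real $\gamma$. A site index on a function will denote its value at that site, as in $f_j=f(\epsilon_j)$. The charges become
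\begin{align}
R_i={}&\frac{B_x}{f_i}S_i^x+B_yS_i^y+\frac{B_z}{g_i}S_i^z+f_i'g_i(S_i^x)^2+f_ig_i'(S_i^z)^2\nonumber\\
&+\sum_{j\ne i}\frac{f_ig_jS_i^xS_j^x+f_jg_jS_i^yS_j^y+g_if_jS_i^zS_j^z}{\epsilon_i-\epsilon_j}.
\label{charges}
\end{align}

The anisotropy is measured by $\eta=2pq\gamma$. The model is fully anisotropic, in the sense that no two of the $\ell_\alpha$ are proportional, exactly when $\eta\ne0$. The XXZ models are found at $(p,q)=(1,0)$, and setting $g=1$ as well gives the XXX model of \cite{FT}. We will use throughout
\begin{equation}
P=f^2g^2,\qquad h=pB_zf^2-qB_xg^2,\qquad b=pB_x+qB_z,\qquad \rho_j=f_jg_j .
\end{equation}
By (\ref{fg}), $P$ and $h$ are polynomials with
\begin{equation}
P'=2\gamma(p^2f^2-q^2g^2),\qquad P''=-2\eta^2,\qquad h'=-\eta b.
\label{derivs}
\end{equation}
Finally, we define
\begin{equation}
B_0^\pm=b\pm\ii B_y,\qquad b_m^\pm=B_0^\pm+\eta\Big(m-\frac{D-1}{2}\Big),\qquad \omega_m=b_m^+b_m^- .
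\label{bm}
\end{equation}
A field is called \emph{regular} if $\omega_0\omega_1\cdots\omega_{D-1}\ne0$, and singular otherwise. For $\eta\ne0$ the singular real fields form $D$ parallel lines in the plane $B_y=0$.

\section{Realisation of the conserved charges in a common basis}

\subsection{Locally rotated basis}

Each spin is first rotated about the $y$-axis by its own, field-independent, angle:
\begin{equation}
X_j=pf_jS_j^x+qg_jS_j^z,\qquad Y_j=S_j^y,\qquad Z_j=-qg_jS_j^x+pf_jS_j^z .
\label{rot}
\end{equation}
For one spin this is the rotation used in \cite{KG}, and it is a real form of Skrypnyk's gauge transformation \cite{Sk22,SkLMG}. It is trivial when $(p,q)=(1,0)$.

We insert $S_j^x=pf_jX_j-qg_jZ_j$ and $S_j^z=qg_jX_j+pf_jZ_j$ in (\ref{charges}). Since $g_i^2f_j^2-f_i^2g_j^2=2\gamma(\epsilon_i-\epsilon_j)$, the numerator of the coupling term becomes
\[
\rho_j(X_iX_j+Y_iY_j)+\rho_iZ_iZ_j+\eta(\epsilon_i-\epsilon_j)X_iZ_j .
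\]
The field terms give $bX_i+B_yY_i+h_iZ_i/\rho_i$, and the local quadratic terms give
\[
\frac{\gamma}{\rho_i}\big[(pf_iS_i^z)^2-(qg_iS_i^x)^2\big]=\frac\eta2(X_iZ_i+Z_iX_i)+\frac{P_i'}{2\rho_i}Z_i^2 .
\]
In terms of the operators
\begin{equation}
t_j=\rho_j(X_j+\ii Y_j),\qquad F_j=\frac{X_j-\ii Y_j}{\rho_j},\qquad Z=\sum_jZ_j,\qquad K=Z+\frac D2,
\end{equation}
the rescaled charges $H_i=2\rho_iR_i$ are therefore
\begin{align}
H_i&=t_i\,b_K^-+b_K^+\,P_iF_i+H_i^0,\label{H}\\
H_i^0&=2h_iZ_i+P_i'Z_i^2+\sum_{j\ne i}\frac{P_jt_iF_j+P_it_jF_i+2P_iZ_iZ_j}{\epsilon_i-\epsilon_j}.\label{H0}
\end{align}
The operator $K$ has the eigenvalues $0,\dots,D$, which we call levels. The three terms of (\ref{H}) change the level by $+1$, $-1$ and $0$.

\subsection{Polynomial realisation}

Our common basis is the orthonormal product basis $\ket\bk$, $0\le k_j\le n_j$, in which $Z_j=k_j-s_j$. The reference state is $\ket\Omega=\ket{\mathbf 0}$, and we write $|\bk|=\sum_jk_j$, $\bk!=\prod_jk_j!$ and $t^\bk=\prod_jt_j^{k_j}$. With the standard phases,
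\begin{equation}
t^\bk\ket\Omega=\bk!\,\prod_j\rho_j^{k_j}\binom{n_j}{k_j}^{1/2}\ket\bk .
\label{basis}
\end{equation}
A polynomial or power series $\Psi(t)$ is identified with the state $\Psi(t)\ket\Omega$. Then $\HH=\mathbb C[[t]]/I$, where $I$ is the ideal generated by the $t_j^{n_j+1}$, and
\[
Z_j=t_j\partial_{t_j}-s_j,\qquad F_j=n_j\partial_{t_j}-t_j\partial_{t_j}^2
\]
are differential operators which preserve $I$.

Let $G$ act on level $k$ as the number $G_k=\prod_{m=k}^{D-1}b_m^+$. Since $G_k=b_k^+G_{k+1}$, we have on $\HH$
\begin{equation}
H_iG=G\tilde H_i,\qquad \tilde H_i=t_i\,\omega_K+P_iF_i+H_i^0 .
\label{intertwine}
\end{equation}
The operator $G$ is invertible for regular fields. As $\omega_K$ is a polynomial in $K=\sum_jt_j\partial_{t_j}$, the $\tilde H_i$ are again differential operators which preserve $I$.

\section{Common framework for XYZ magnets in arbitrary fields}

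To any $\Lambda=(\Lambda_1,\dots,\Lambda_N)\in\mathbb C^N$ we associate the operator
\begin{equation}
\DD=P\,\partial_u^2+\Big(P'+2h-P\sum_j\frac{n_j}{u-\epsilon_j}\Big)\partial_u+\sum_j\frac{n_jP_j\Lambda_j}{u-\epsilon_j}-\omega_0 .
\label{ode}
\end{equation}
In the local variable $x=u-\epsilon_i$ it obeys
\begin{equation}
x\DD\,x^m=P_i\,m(m-1-n_i)\,x^{m-1}+O(x^m).
\label{indicial}
\end{equation}
Solving order by order, one finds a unique polynomial $\psi_i$ of degree at most $n_i$, and a unique number $\Phi_i(\Lambda)$, such that
\begin{equation}
\psi_i(\epsilon_i)=1,\qquad x\DD\psi_i=\Phi_i(\Lambda)\,x^{n_i}+O(x^{n_i+1}).
\label{psi}
\end{equation}
Both depend polynomially on $\Lambda$ and $\vec B$. The first step of the recursion gives $\psi_i'(\epsilon_i)=\Lambda_i$.

For any family $\psi=(\psi_j)$ of polynomials with $\psi_j(\epsilon_j)\ne0$, we also define a linear map $J_\bk[\psi]$ on the polynomials of degree less than $|\bk|$. It sends $U$ to the unique polynomial $V$ of degree less than $|\bk|$ such that
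\begin{equation}
V\equiv U'-\frac{\psi_j'}{\psi_j}\,U\mod (u-\epsilon_j)^{k_j}\qquad\text{for all }j.
\label{J}
\end{equation}
Its size is at most $D$, and $\det J_{\mathbf 0}=1$. If all $k_j\le1$, then in a suitably normalised Lagrange basis it is the matrix used in \cite{FT}. Its entries are $1/(\epsilon_i-\epsilon_j)$ off the diagonal and $\sum_{j\ne i}1/(\epsilon_i-\epsilon_j)-(\psi_i'/\psi_i)(\epsilon_i)$ on it, all indices running over the flipped spins.

\medskip
\noindent\textbf{Main result.} {\it For all spin lengths and all distinct $\epsilon_j$ as in section 2, the following holds.
\begin{enumerate}
\item[(i)] For every field, $(r_1,\dots,r_N)$ is the set of eigenvalues of an eigenstate if and only if
\begin{equation}
2\rho_ir_i=E_i^0-n_iP_i\Lambda_i,\qquad E_i^0=-n_ih_i+s_i^2P_i'+\sum_{j\ne i}\frac{2P_is_is_j}{\epsilon_i-\epsilon_j},
\label{eigenvalues}
\end{equation}
where $\Lambda$ solves
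\begin{equation}
\Phi_1(\Lambda)=\dots=\Phi_N(\Lambda)=0.
\label{EBE}
\end{equation}
In particular, all solutions of (\ref{EBE}) are real.

\item[(ii)] For every regular field there is no degeneracy, and (\ref{EBE}) has exactly $\dim\HH$ solutions. The eigenstate $\ket\psi$ attached to a solution has the components
\begin{equation}
\langle\bk\ket\psi=\Big(\prod_{m=|\bk|}^{D-1}b_m^+\Big)\Big(\prod_j\rho_j^{k_j}\binom{n_j}{k_j}^{1/2}\Big)\det J_\bk[\psi].
\label{components}
\end{equation}

\item[(iii)] Let $S^+(u)=b_K^++\sum_jt_j/(u-\epsilon_j)$. For all fields outside the zero set of a non-zero polynomial, the equations
\begin{equation}
\sum_{c\ne a}\frac{2P(\lambda_a)}{\lambda_a-\lambda_c}-\sum_j\frac{n_jP(\lambda_a)}{\lambda_a-\epsilon_j}+P'(\lambda_a)+2h(\lambda_a)=-\omega_D\frac{\prod_j(\lambda_a-\epsilon_j)^{n_j}}{\prod_{c\ne a}(\lambda_a-\lambda_c)}
\label{BE}
\end{equation}
have exactly $\dim\HH$ admissible solutions $\{\lambda_1,\dots,\lambda_D\}$, meaning that the roots differ from each other and from the $\epsilon_j$. The corresponding states
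\begin{equation}
S^+(\lambda_1)\big(S^+(\lambda_2)+\eta\big)\cdots\big(S^+(\lambda_D)+(D-1)\eta\big)\ket\Omega
\label{bethestate}
\end{equation}
form an eigenbasis.

\item[(iv)] Let $\eta\ne0$, $\mu=(qB_z+pB_x)/\eta$ and $\nu=(qB_z-pB_x)/\eta$. There is a degeneracy if and only if
\begin{equation}
B_y=0\qquad\text{and}\qquad\mu,\nu\in\Big\{-\frac{D-1}2,-\frac{D-3}2,\dots,\frac{D-1}2\Big\}.
\label{lattice}
\end{equation}
At each of these $D^2$ fields all eigenspaces have dimension one or two, and the number of two-dimensional ones is
\begin{equation}
\#\Big\{\bk\ :\ 0\le k_j\le n_j,\ \ |\bk|\le\frac{D-1}2-\max(|\mu|,|\nu|)\Big\}.
\label{count}
\end{equation}
\end{enumerate}}

Parts (i) and (ii) are proved in this section, part (iii) in section 5 and part (iv) in section 6. The latter also gives determinant eigenbases at all singular fields when $\eta\neq0$. For $\eta=0$ a singular field has $B_0^\pm=0$. This is the familiar U(1)-symmetric problem, about which we only assert (i).

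\subsection{Separation of variables}

Gaudin models without U(1) symmetry have mostly been treated through inhomogeneous Bethe equations \cite{FT,LIL,CDV,Sk22,Sk23}. Cancelling unwanted terms shows that solutions give eigenvectors, but not that all eigenvectors are reached. In the isotropic case completeness has been obtained from operator identities \cite{Links} and from Fuchsian differential equations \cite{MTV}.

We will use the coordinates introduced by Sklyanin \cite{Sklyanin} for the XXX Gaudin model, in which finite spins lead to local conditions of the type (\ref{EBE}) (see also \cite{Frenkel}). The point to be shown is that these same coordinates separate the XYZ problem once $G$ has been removed. For $\eta\ne0$, the operators (\ref{ode}) subject to (\ref{EBE}) are Fuchsian with at most three non-apparent singularities, a class which was counted by Eremenko and Tarasov \cite{ET}.

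The variables $w_k=\epsilon_k+x_k$ are defined by
\begin{equation}
1+\sum_j\frac{t_j}{u-\epsilon_j}=\prod_{k=1}^N\frac{u-w_k}{u-\epsilon_k},\qquad\text{i.e.}\qquad t_j=-x_j\prod_{k\ne j}\Big(1-\frac{x_k}{\epsilon_j-\epsilon_k}\Big).
\label{sov}
\end{equation}
This is an invertible change of variables near $x=0$. With $E_i=E_i^0-n_iP_i\Lambda_i$, we claim the identity of differential operators
\begin{equation}
\sum_i\frac{1}{w_k-\epsilon_i}\,(\tilde H_i-E_i)=\DD\big|_{u=w_k},\qquad k=1,\dots,N.
\label{separated}
\end{equation}

Fix $w=w_k$ and put $d_j=1/(w-\epsilon_j)$. Below, $P$, $P'$ and $h$ are evaluated at $w$, and the $d_j$ always stand to the left of derivatives. From (\ref{sov}),
\[
\sum_jd_jt_j=-1,\qquad \partial_w=\sum_jd_jt_j\partial_{t_j}.
\]
The operator $\nabla=\partial_w-\sum_js_jd_j$ thus satisfies
\begin{equation}
\nabla=\sum_jd_jZ_j,\qquad\nabla^2=\sum_{i,j}d_id_jZ_iZ_j-\sum_jd_j^2Z_j .
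\label{nabla}
\end{equation}

In $\sum_id_i\tilde H_i$, the terms $t_i\omega_K$ add up to $-\omega_K$. The coefficient of $P_jF_j$ is
\[
d_j+\sum_{i\ne j}\frac{d_i-d_j}{\epsilon_i-\epsilon_j}\,t_i=d_j\Big(1+\sum_{i\ne j}d_it_i\Big)=-d_j^2t_j .
\]
Since $t_jF_j=s_j(s_j+1)-Z_j^2+Z_j$, we find
\begin{align}
\sum_id_i\tilde H_i={}&\sum_i(P_id_i^2+P_i'd_i)Z_i^2+\sum_{i}\sum_{j\ne i}\frac{P_id_i-P_jd_j}{\epsilon_i-\epsilon_j}Z_iZ_j\nonumber\\
&+\sum_i(2h_id_i-P_id_i^2)Z_i-\omega_K-\sum_is_i(s_i+1)P_id_i^2 .
\label{middle}
\end{align}
By (\ref{derivs}), the coefficients can be rewritten as
\begin{align*}
P_id_i^2+P_i'd_i&=Pd_i^2+\eta^2,&\frac{P_id_i-P_jd_j}{\epsilon_i-\epsilon_j}&=Pd_id_j+\eta^2,\\
P_id_i^2&=Pd_i^2-P'd_i-\eta^2,&h_id_i&=hd_i+\eta b .
\end{align*}
Together with (\ref{nabla}), this turns (\ref{middle}) into
\[
P\nabla^2+(P'+2h)\nabla+\big[\eta^2Z^2+\eta^2Z+2\eta bZ-\omega_K\big]-\sum_is_i(s_i+1)P_id_i^2 .
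\]
The bracket is a constant, because $\omega_K=\big(b+\eta(Z+\frac12)\big)^2+B_y^2$. We are left with an operator in $w$ alone, whose derivative terms are those of (\ref{ode}). Its term of order zero is found by acting on the function $1$. As $\tilde H_i1=\omega_0t_i+E_i^0$, it equals $-\omega_0+\sum_id_iE_i^0$, which proves (\ref{separated}).

The commutativity of the charges can be recovered from this identity. Put $C_{ki}=1/(w_k-\epsilon_i)$ and $L_k=\sum_iC_{ki}\tilde H_i$. Since $L_k$ involves only $w_k$, we have for $k\ne l$
\[
0=[L_l,L_k]=\sum_{i,j}C_{ki}C_{lj}[\tilde H_j,\tilde H_i].
\]
The last sum also vanishes for $k=l$, by antisymmetry. The Cauchy matrix $C$ is generically invertible, so the $\tilde H_i$ commute. By (\ref{intertwine}) the $H_i$ commute at regular fields, and by continuity at all fields.

\subsection{Building the eigenstates}

According to (\ref{sov}), $t_j$ is $x_j$ times an invertible power series. The ideal $I$ is therefore also generated by the $x_j^{n_j+1}$, and
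\begin{equation}
\HH=\bigotimes_{k=1}^N\mathbb C[x_k]/(x_k^{n_k+1}).
\label{tensor}
\end{equation}
Multiply (\ref{separated}) by $x_k$. The matrix $x_kC_{ki}$ has entries in $\mathbb C[[x]]$ and is the identity at $x=0$, so it is invertible over this ring. Consequently, for $\Psi\in\HH$,
\[
(\tilde H_i-E_i)\Psi=0\ \text{ for all }i\qquad\Longleftrightarrow\qquad x_k\DD\big|_{u=w_k}\Psi=0\ \text{ for all }k.
\]

By (\ref{indicial}), the $k$-th operator on the right is well defined on the $k$-th factor of (\ref{tensor}), and it acts on no other factor. An element of its kernel in that factor is fixed by its constant term. This kernel is thus $\mathbb C\psi_k$ if $\Phi_k(\Lambda)=0$, and is zero otherwise. The common kernel is the tensor product of these $N$ kernels. Hence, \emph{for every field}, the common eigenspace of the $\tilde H_i$ with eigenvalues $E_i$ is non-zero exactly when (\ref{EBE}) holds, and it is then spanned by
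\begin{equation}
\Psi_\psi=\prod_{k=1}^N\frac{\psi_k(w_k)}{\psi_k(\epsilon_k)}\mod I .
\label{Psi}
\end{equation}

For a regular field $G$ is invertible, so the same holds for the $H_i$, with the eigenstate
\begin{equation}
\ket\psi=G\,\Psi_\psi .
\label{state}
\end{equation}
Commuting hermitian operators have a common eigenbasis, and there are therefore $\dim\HH$ distinct solutions.

For a singular field, continuity gives $\det(z-\sum_ic_iH_i)=\det(z-\sum_ic_i\tilde H_i)$ for all $z$ and $c_i$. Commuting matrices are simultaneously triangularisable, so the linear factors of this polynomial list their common eigenvalues. The $H_i$ and the $\tilde H_i$ thus have the same common eigenvalues, which proves (i). The equivalence stated in (i) has been obtained without using hermiticity and holds for complex fields as well.

\subsection{Validity of the determinant representation}

From now on we use (\ref{Psi}) and (\ref{state}) for any family $\psi$ with $\psi_j(\epsilon_j)\neq0$, on shell or not. Writing $[t^\bk]$ for the coefficient of $t^\bk$, formula (\ref{components}) follows from (\ref{basis}) once we show that
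\begin{equation}
\bk!\,[t^\bk]\Psi_\psi=\det J_\bk[\psi].
\label{detlemma}
\end{equation}
For $k_j\le1$ this is the identity of \cite{FS,TF}, whose proof by residues we adapt. A case with one higher spin was treated in \cite{FTM}.

By Hermite interpolation, there is a polynomial $Q(u)=\prod_{a=1}^L(u-\lambda_a)$, with $L<D+N$, which agrees with a non-zero multiple of $\psi_j$ modulo $(u-\epsilon_j)^{n_j+1}$ for every $j$. Replacing each $\psi_j$ by $Q$ changes neither side of (\ref{detlemma}), and (\ref{sov}) gives
\begin{equation}
\Psi_\psi=\Psi_Q=\prod_{a=1}^L\big(1+T(\lambda_a)\big),\qquad T(u)=\sum_j\frac{t_j}{u-\epsilon_j}.
\label{product}
\end{equation}
Let $z_1,\dots,z_m$ be the list in which $\epsilon_j$ is repeated $k_j$ times. The left side of (\ref{detlemma}) is
\begin{equation}
\sum_{\sigma}\prod_{c=1}^m\frac1{\lambda_{\sigma(c)}-z_c},
\label{inj}
\end{equation}
summed over the injections $\sigma$ of $\{1,\dots,m\}$ into $\{1,\dots,L\}$. The right side is the determinant of $U\mapsto U'-UQ'/Q$ modulo $\prod_c(u-z_c)$. Both are continuous in the $z_c$ away from the roots of $Q$, so it suffices to compare them for distinct $z_c$. Evaluating polynomials at these points, the determinant becomes
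\begin{equation}
\Delta^{-1}\prod_{c=1}^m\Big(\partial_{z_c}+\sum_{a=1}^L\frac1{\lambda_a-z_c}\Big)\Delta,\qquad\Delta=\prod_{c<c'}(z_{c'}-z_c).
\label{vdm}
\end{equation}

As functions of $\lambda_L$, both (\ref{inj}) and (\ref{vdm}) are rational with at most simple poles at the $z_c$. At infinity, each tends to the same expression with $\lambda_L$ omitted. The residue of each at $z_c$ is the same expression with both $\lambda_L$ and $z_c$ omitted. For (\ref{vdm}) this follows from
\[
\Big(\partial_{z_{c'}}+\frac1{z_c-z_{c'}}\Big)\circ(z_{c'}-z_c)=(z_{c'}-z_c)\,\partial_{z_{c'}} .
\]
For $L=0$ both equal $1$ if $m=0$, and both vanish if $m>0$ since differentiation is nilpotent. Induction on $L$ proves (\ref{detlemma}) and completes the proof of (ii).

\section{Bethe equations}

\subsection{Quadratic equations and Bethe roots}

When $s_i=1/2$, the quantity $\Phi_i$ is the value of $\DD\psi_i/\psi_i$ at $\epsilon_i$. The $i$-th equation (\ref{EBE}) then reads
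\begin{equation}
P_i\Lambda_i^2+2h_i\Lambda_i-\sum_{j\ne i}n_j\frac{P_i\Lambda_i-P_j\Lambda_j}{\epsilon_i-\epsilon_j}=\omega_0 .
\end{equation}
For $P=1$, $h=B_z$ and all $n_j=1$ these are the quadratic Bethe equations of \cite{FT}. In the same limit, (\ref{BE}) and (\ref{bethestate}) become the Bethe equations and states of that paper. For XYZ couplings, Bethe equations and states of this type are due to Skrypnyk \cite{Sk22,SkLMG,Sk23}. We rederive them briefly in our notation, the new content of (iii) being completeness.

Let $Q=\prod_{a=1}^D(u-\lambda_a)$ have admissible roots. On the levels $k\le m$, let $\Gamma_m$ act as $\prod_{l=k+D-m}^{D-1}b_l^+$. On these levels,
\[
\Gamma_{m+1}\big(1+T(u)\big)=\big(S^+(u)+(D-m-1)\eta\big)\Gamma_m .
\]
Since $\Gamma_0\ket\Omega=\ket\Omega$ and $\Gamma_D=G$, the state (\ref{bethestate}) equals $G\Psi_Q$.

Next, (\ref{derivs}) and (\ref{bm}) give, at large $u$,
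\begin{equation}
\DD u^m=-\big[\omega_0+2\eta bm+\eta^2m(m+1-D)\big]u^m+O(u^{m-1})=-\omega_mu^m+O(u^{m-1}).
\label{infinity}
\end{equation}
Choose $\Lambda_j=Q'(\epsilon_j)/Q(\epsilon_j)$, so that $\DD Q$ has no poles. The two sides of
\begin{equation}
\DD Q=-\omega_D\prod_j(u-\epsilon_j)^{n_j}
\label{TQ}
\end{equation}
then differ by a polynomial of degree less than $D$. Equations (\ref{BE}) state that it vanishes at the $D$ roots, so they are equivalent to (\ref{TQ}). By (\ref{infinity}), equation (\ref{TQ}) is in turn equivalent to the divisibility of $\DD Q$ by each $(u-\epsilon_j)^{n_j}$, that is, to
\begin{equation}
\Phi_j(\Lambda)=0\quad\text{and}\quad Q/Q(\epsilon_j)\equiv\psi_j\mod(u-\epsilon_j)^{n_j+1}\qquad\text{for all }j.
\label{jets}
\end{equation}

At a regular field, each admissible solution of (\ref{BE}) therefore gives one of the eigenstates (\ref{state}). Different solutions give different $\Lambda$. Indeed, the difference of two polynomials $Q$ with the same $\Lambda$ would be annihilated by $\DD$ and have a degree $m<D$, and (\ref{infinity}) would force $\omega_m=0$.

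\subsection{Completeness}

Call a solution of (\ref{EBE}) \emph{missed} if it does not come from an admissible solution of (\ref{BE}). Let $\mathcal B\subset\mathbb C^3$ be the set of fields at which some solution is missed. To prove (iii), it remains to show that $\mathcal B$ lies in the zero set of a non-zero polynomial.

Suppose it does not. By Chevalley's theorem (images of constructible sets under algebraic maps are constructible), $\mathcal B$ is constructible, and so it contains the complement of a hypersurface. For generic $\vec B^0$ it then contains $\vec B^0/\tau$ for all small $\tau>0$. Pick a missed solution $\Lambda(\tau)$ at each of these fields. By (i), $\tau\Lambda(\tau)$ is bounded, and we pass to a sequence $\tau\to0$ along which it converges to some $\hat\Lambda$.

Fix $j$, write $n=n_j$ and set $u=\epsilon_j+\tau\xi$. The operator $\tau(u-\epsilon_j)\DD/P_j$ tends to
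\[
\xi\partial_\xi^2+(2\hat h\xi-n)\partial_\xi+n\hat\Lambda_j-\hat\omega\xi,
\]
where $\hat h=h_j/P_j$ and $\hat\omega=(b^2+B_y^2)/P_j$ are evaluated at $\vec B^0$. Hence $\psi_j(\epsilon_j+\tau\xi)$ tends to a polynomial
\[
\chi_j(\xi)=\sum_{k=0}^n\frac{(n-k)!}{n!}\,e_k\,\xi^k,\qquad e_0=1,
\]
which this operator annihilates modulo $\xi^{n+1}$. With $e_{-1}=e_{n+1}=0$, this means that
\[
(k+1)e_{k+1}=(2\hat hk+n\hat\Lambda_j)e_k-\hat\omega(n-k+1)e_{k-1},\qquad 0\le k\le n.
\]
Equivalently, $e(z)=\sum_ke_kz^k$ obeys $(1-2\hat hz-\hat\omega z^2)\,e'=n(\hat\Lambda_j-\hat\omega z)\,e$.

Write $1-2\hat hz-\hat\omega z^2=(1+\alpha z)(1+\alpha'z)$. For $\hat\omega\ne0$, the last equation shows that $e$ has degree $n$ and vanishes only at zeros of this quadratic. Thus
\[
e(z)=(1+\alpha z)^{n-m}(1+\alpha'z)^m\qquad\text{for some }m\in\{0,\dots,n\}.
\]
For each $m$, the discriminant of $\chi_j$ is a polynomial in $\alpha,\alpha'$. It does not vanish identically, since at $\alpha=\alpha'=1$ we get $\chi_j=\sum_{k\le n}\xi^k/k!$, whose zeros are simple. Moreover $(\hat h,\hat\omega)$ takes all values as $\vec B^0$ varies, because $h_j$, $b$ and $B_y$ are independent linear forms in the field. We may therefore choose $\vec B^0$ from the start so that every possible $\chi_j$, for every $j$, has exactly $n_j$ simple zeros.

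We now look for $Q$ proportional to $\prod_l\pi_l((u-\epsilon_l)/\tau)$, where $\pi_l$ has degree $n_l$, is close to $\chi_l$ and obeys $\pi_l(0)=1$. The congruences (\ref{jets}) become
\[
\pi_j(\xi)\prod_{l\ne j}\frac{\tau^{n_l}\pi_l\big(\xi+(\epsilon_j-\epsilon_l)/\tau\big)}{\tau^{n_l}\pi_l\big((\epsilon_j-\epsilon_l)/\tau\big)}\equiv\psi_j(\epsilon_j+\tau\xi)\mod\xi^{n_j+1}.
\]
These are $D$ equations for the $D$ free coefficients of the $\pi_l$. In each fraction, the numerator and the denominator are polynomials in $\tau$ with the same non-zero value at $\tau=0$. The left sides therefore define a map which is holomorphic near $(\pi,\tau)=(\chi,0)$ and is the identity at $\tau=0$.

By the implicit function theorem there is a solution for all small $\tau$ in our sequence, with $\pi_j\to\chi_j$. The resulting $Q$ has $n_j$ simple roots near each $\epsilon_j$, none equal to $\epsilon_j$. It is admissible and satisfies (\ref{jets}), so $\Lambda(\tau)$ is not missed. This contradiction proves (iii).

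\section{Correspondence between the four frames and degeneracies}

The charges (\ref{charges}) depend only on $p^2$ and $q^2$. The construction can thus be carried out in any of the four \emph{frames} $(\pm p,\pm q)$. Passing to the opposite frame $(-p,-q)$, whose quantities we mark with a check, amounts to
\begin{equation}
\check K=D-K,\qquad\check t_j=-t_j^\dagger,\qquad\check h=-h,\qquad\check b=-b,\qquad\check b_m^+=-b^-_{D-1-m},
\label{opposite}
\end{equation}
with $\ket\bn$, $\bn=(n_1,\dots,n_N)$, as the reference state. Equating the eigenvalues (\ref{eigenvalues}) in the two frames gives
\begin{equation}
\check\Lambda_i=\Lambda_i+2h_i/P_i .
\label{shift}
\end{equation}

In the rest of this section $\eta\ne0$. For $N=1$ the model is a biaxial spin in a field, and (\ref{lattice}) is the lattice of diabolical points established by Ke\c{c}ecio\u{g}lu and Garg \cite{KG}. It was recently revisited in terms of a hidden symmetry in \cite{GT}. We borrow from these works the idea of comparing two frames, and claim nothing new for $N=1$. Their starting point is that a tridiagonal matrix with non-zero hoppings has a simple spectrum. For $N>1$ the charges are only block tridiagonal, and section 4.2 takes the place of that fact.

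\subsection{Eigenstates at singular fields}

The ratio $b/\eta$ takes the values $\mu,-\mu,\nu,-\nu$ in the frames $(p,q)$, $(-p,-q)$, $(p,-q)$, $(-p,q)$. By (ii), a degeneracy requires the field to be singular in all of them, which is condition (\ref{lattice}).

Consider any field which is singular in the frame $(p,q)$. Then $B_y=0$, the number $M=\frac{D-1}2-\mu$ belongs to $\{0,\dots,D-1\}$, and $b_m^\pm=\eta(m-M)$. By (\ref{H}), the sum $\WW$ of the levels $K\le M$ and its complement $\WW^\perp$ are both invariant under the $H_i$. As $\omega_M=0$, the space $\WW$ is also invariant under the $\tilde H_i$.

On $\WW$, relation (\ref{intertwine}) holds with $G$ replaced by the invertible operator $\prod_{m=K}^{M-1}b_m^+$. The eigenspaces of the $\tilde H_i$ are one-dimensional at every field, so there is \emph{no degeneracy within $\WW$}. The eigenstates in $\WW$ come from the solutions with $\Psi_\psi\in\WW$. Their components with $|\bk|\le M$ are given by (\ref{components}), with $D$ replaced by $M$ in the first product. In particular none is orthogonal to $\ket\Omega$.

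The space $\WW^\perp$ is the sum of the levels $\check K\le\frac{D-1}2+\mu$, so it plays the role of $\WW$ in the opposite frame. It contains no degeneracy either, its eigenstates are given by the same determinants in that frame, and none is orthogonal to $\ket\bn$. This provides a full eigenbasis and shows that all eigenspaces have dimension at most two.

A single determinant decides which case occurs: $\Psi_\psi\in\WW$ if and only if $\det J_\bn[\psi]=0$. The condition is necessary by (\ref{detlemma}). Conversely, if $\Psi_\psi\notin\WW$, then $G\Psi_\psi$ is a non-zero eigenstate in $\WW^\perp$, and its component on $\ket\bn$ cannot vanish.

\subsection{Counting the degenerate pairs}

Assume now (\ref{lattice}), and choose the signs of $p$ and $q$ so that $\mu\ge|\nu|$. The frames $(p,-q)$ and $(-p,q)$ give a second invariant decomposition $\HH=\WW_+\oplus\WW_-$. Here $\WW_\pm$ is the sum of the levels at most $M_\pm=\frac{D-1}2\mp\nu$ in the corresponding frame. We first show that
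\begin{equation}
\WW\cap\WW_+=\WW\cap\WW_-=\{0\}.
\label{transverse}
\end{equation}

Represent spin $j$ by the homogeneous polynomials of degree $n_j$ in two variables. The lowest state along an oriented axis is $\zeta_j^{n_j}$ for some linear form $\zeta_j$, and the $k+1$ lowest states span the polynomials divisible by $\zeta_j^{n_j-k}$. Since $pqf_jg_j\ne0$, the four frames have four different oriented axes $Z_j$ at every site. The form $\zeta_j$ of the frame $(p,q)$ is therefore independent of the form $\theta_j$ of the frame defining $\WW_\pm$.

The products $\bigotimes_j\zeta_j^{n_j-k_j}\theta_j^{k_j}$ thus form a basis of $\HH$. Those with $|\bk|\le M$ span $\WW$, and those with $D-|\bk|\le M_\pm$ span $\WW_\pm$. No $\bk$ satisfies both conditions, because $M+M_\pm=D-1-\mu\mp\nu<D$. This proves (\ref{transverse}).

Let $v$ be an eigenstate in $\WW$. By (\ref{transverse}), its components in $\WW_+$ and $\WW_-$ are both non-zero. They are eigenstates with the same eigenvalues as $v$, so that $v$ belongs to a two-dimensional eigenspace. Conversely, by section 6.1, each two-dimensional eigenspace meets $\WW$ in exactly one line. The number of such eigenspaces is therefore $\dim\WW$. This is (\ref{count}), and it is at least one, which completes the proof of (iv).

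For $N$ spins-1/2 the count is $\sum_{k\le M}\binom Nk$. At zero field and odd $D$ it equals $\frac12\dim\HH$, in agreement with Kramers' theorem. Neither the lattice nor the count depends on the $\epsilon_j$.

\section{Scalar products}

\subsection{Norms and overlaps between different fields}

As in \cite{FS,FT}, we pair a state with one built on the oppositely polarised reference. For a family $\varphi$ of real polynomials with $\varphi_j(\epsilon_j)\ne0$, let $|\varphi)=\check G\,\Psi_\varphi(\check t)\ket\bn$ be the state (\ref{state}) of the opposite frame. By (\ref{opposite}), its hermitian conjugate is
\[
(\varphi|=(-1)^D\sum_{\mathbf l}\big([t^{\mathbf l}]\Psi_\varphi\big)\Big(\prod_{m=0}^{D-1-|\mathbf l|}b_m^+\Big)\bra\bn\,t^{\mathbf l}.
\]
Its product with $Gt^\bk\ket\Omega$ selects $\mathbf l=\bn-\bk$. The two products of $b_m^+$ then combine into $\prod_{m=0}^{D-1}b_m^+$, whatever $\bk$ is. For any $\Psi\in\HH$ we thus have
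\begin{equation}
(\varphi|G\Psi\rangle=\kappa\;\bn!\,[t^\bn](\Psi_\varphi\Psi),\qquad\kappa=(-1)^D\prod_{m=0}^{D-1}b_m^+\prod_j\rho_j^{n_j}.
\label{pairing}
\end{equation}
From (\ref{Psi}), $\Psi_\varphi\Psi_\psi=\Psi_{\varphi\psi}$ with $\varphi\psi=(\varphi_j\psi_j)$. Identity (\ref{detlemma}) then gives, on or off shell,
\begin{equation}
(\varphi\ket\psi=\kappa\,\det J_\bn[\varphi\psi].
\label{scalar}
\end{equation}

Let $\ket\psi$ be an eigenstate at a regular field, and let $\check\psi$ be obtained from (\ref{psi}) in the opposite frame, using (\ref{shift}). Both families are real by (i). By (ii), $|\check\psi)$ is a non-zero multiple of $\ket\psi$. The factor is fixed by the components on $\ket\Omega$, which are $(-1)^D\prod_j\rho_j^{n_j}\det J_\bn[\check\psi]$ and $\prod_{m<D}b_m^+$ respectively. The norm follows:
\begin{equation}
\langle\psi\ket\psi=\Big(\prod_{m=0}^{D-1}\omega_m\Big)\frac{\det J_\bn[\check\psi\psi]}{\det J_\bn[\check\psi]} .
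\label{norm}
\end{equation}

The operators $G$ and $\check G$ depend on the field only through $B_0^\pm$. Formula (\ref{scalar}) therefore also applies to eigenstates $\ket\psi$ and $\ket\varphi$ of two \emph{different} regular fields sharing the same $B_0^+$. Since the projector on $\ket\psi$ is $\ket\psi(\check\psi|/(\check\psi\ket\psi$, the transition probability is
\begin{equation}
\frac{|\langle\varphi\ket\psi|^2}{\langle\varphi\ket\varphi\langle\psi\ket\psi}=\frac{\det J_\bn[\check\varphi\psi]\;\det J_\bn[\check\psi\varphi]}{\det J_\bn[\check\varphi\varphi]\;\det J_\bn[\check\psi\psi]} .
\label{quench}
\end{equation}

In the anisotropic models this covers the quenches $\vec B\to\vec B'$ with $\vec B'-\vec B$ parallel to $(-q,0,p)$ or, by a change of frame, to $(q,0,p)$. In the XXX model the $z$-axis can always be chosen along $\vec B'-\vec B$, so that (\ref{quench}) holds for \emph{any} two non-collinear fields and for arbitrary spins. A comparable freedom was used by Belliard and Hutsalyuk \cite{BH} to compute overlaps between differently twisted XXX chains.

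\subsection{Form factors of local spin operators}

Represent $\psi$ by a polynomial $Q$ with roots $\lambda_1,\dots,\lambda_L$ as in (\ref{product}), and let $Q_a=Q/(u-\lambda_a)$. Differentiating (\ref{product}) gives
\[
(Z_i+s_i)\Psi_Q=\sum_a\frac{t_i\Psi_{Q_a}}{\lambda_a-\epsilon_i},\qquad K\Psi_Q=L\Psi_Q-\sum_a\Psi_{Q_a}.
\]
We also have $Z_iG=GZ_i$ and $t_iG=Gt_ib_K^+$. Let $\bn^{(i)}$ denote $\bn$ with $n_i$ lowered by one. Equations (\ref{pairing}) and (\ref{detlemma}) now yield
\begin{align}
(\varphi|(Z_i+s_i)\ket\psi&=\kappa\,n_i\sum_{a=1}^L\frac{\det J_{\bn^{(i)}}[\varphi Q_a]}{\lambda_a-\epsilon_i},\\
(\varphi|\,t_i\ket\psi&=\kappa\,n_i\Big(b_L^+\det J_{\bn^{(i)}}[\varphi Q]-\eta\sum_{a=1}^L\det J_{\bn^{(i)}}[\varphi Q_a]\Big).
\end{align}
Each expression contains at most $D+N$ determinants of size $D-1$. Between eigenstates at a regular field, the matrix elements of $t_i^\dagger$ follow by hermitian conjugation, and those of $S_i^x$, $S_i^y$ and $S_i^z$ by inverting (\ref{rot}).

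\section{Conclusion}

After a local rotation and a rescaling of each magnetisation sector, the XYZ Gaudin magnet in a field separates in the same variables as the isotropic one. For arbitrary spins, this gives the exact spectrum at every field, the generic completeness of the inhomogeneous Bethe ansatz and the full list of degeneracies. It also answers the question raised in \cite{CDDF}: projections on a fixed product basis, norms and scalar products are given by determinants of size at most $D$, computed directly from the eigenvalues of the conserved charges.

Two limitations remain in the anisotropic case. The product basis is the locally rotated one of (\ref{rot}), which for $\eta\ne0$ differs from the eigenbasis of the $S_j^z$. Moreover, overlaps between eigenstates of different fields have been obtained only along two directions in field space. For a general quench the products of $b_m^+$ in (\ref{pairing}) no longer combine into a constant, and we do not know whether a single determinant still exists.

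\end{document}
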